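\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\so}{\mathfrak{so}(K)}
\newcommand{\schur}{\mathsf{s}}
\allowdisplaybreaks

\title{Iterated Stochastic Integrals in Finite and Infinite Dimensions --
Exact Simulation and Its Cost}
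\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milstein-type schemes for stochastic ordinary and partial differential equations with
non-commutative noise need samples of two-times iterated It\^o integrals given the increments
of the driving process. For more than two noise components, the available algorithms are
approximate, and their error depends on the number $K$ of components or on the covariance
operator $Q$. We construct an algorithm that samples these integrals exactly, for every $K$
and every prescribed increment. On average, it uses $\Oo(K^2)$ random numbers and $\Oo(K^3)$
operations in a real number model that includes the diagonalization of Hermitian matrices.
The order $K^2$ is optimal. For a $Q$-Wiener process, the series truncation term in the error
estimates of Leonhard and R\"o\ss ler disappears for every trace class operator $Q$, and only
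the error of projecting the noise remains.
\end{abstract}

\section{Introduction}
The efficiency of strong approximation schemes of order one is limited by the cost of
simulating iterated stochastic integrals. To see this in finite dimensions first, consider a
stochastic ordinary differential equation (SODE) driven by independent Brownian motions
$\beta^1,\ldots,\beta^K$. Under the usual assumptions, the Milstein scheme with step size $h$
has a root mean-square error $\Oo(h)$, see \cite{KP}. Unless the noise is commutative, each
step needs the integrals
\begin{equation*}
  I_{(i,j)}(h)=\int_t^{t+h}\int_t^s \mathrm{d}\beta^i_r\dd\beta^j_s,\qquad 1\le i,j\le K,
\end{equation*}
jointly with the increments.

For $K=2$, Gaines and Lyons \cite{GL} sample directly from the joint density. For general
$K$, the standard methods cut off a Fourier series after $D$ terms. Kloeden, Platen, and
Wright \cite{KPW} obtain an error of order $h/\sqrt D$. Wiktorsson \cite{Wik} replaces the
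tail by a Gaussian vector and achieves
\begin{equation}\label{Wik}
  \big(\E\big[|I_{(i,j)}(h)-\hat I^{(D)}_{(i,j)}(h)|^2\big]\big)^{\frac12}\le C\,\frac{h\sqrt K}{D}
\end{equation}
with $2KD+K(K-1)/2$ random numbers and $\Oo(K^2D)$ operations. Mrongowius and R\"o\ss ler
\cite{MR} lower the constant in \eqref{Wik}. With these methods, the Milstein scheme reaches an
error $\varepsilon$ at cost $\Oo(\varepsilon^{-3/2})$, see the survey \cite{KR}. Coupling
techniques give further approximations in the Wasserstein distance \cite{Davie,Flint}.

Two recent works come close to the question of exact simulation. Dela Cruz and Oberhauser
\cite{DO} show that the singular values of the L\'evy area matrix form a determinantal
process. As they note, this concerns the marginal law of the areas and does not yield a
sample jointly with the increment. Blanchet, Jin, and Liu \cite{BJL} simulate multivariate
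diffusions exactly at finite expected cost. They assume uniform ellipticity, which fails for
Brownian motion together with its areas.

For stochastic partial differential equations (SPDEs) driven by a $Q$-Wiener process
$(W_t)_{t\ge0}$, the Milstein scheme \cite{JR} contains integrals of the form
\begin{equation}\label{DoubleInt}
  \mathcal I=\int_t^{t+h}\Psi\Big(\int_t^s\Phi\dd W_r\Big)\dd W_s .
\end{equation}
Here, one keeps a set $\JJ_K$ of $K$ eigendirections of $Q$, and $K$ grows with the desired
accuracy. Leonhard and R\"o\ss ler \cite[Theorems 2.1, 2.4, 2.6]{LR} transfer the methods of
\cite{KPW} and \cite{Wik} to this setting. In terms of the eigenvalues $\eta_j$ of $Q$, their
bounds for the root mean-square error are
\begin{equation}\label{LR}
  C_Qh\Big(\sup_{j\notin\JJ_K}\eta_j\Big)^{\alpha}+C_Q\frac{h}{\sqrt D}
  \quad\text{and}\quad
  C_Qh\Big(\sup_{j\notin\JJ_K}\eta_j\Big)^{\alpha}
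  +C_Q\frac hD\min\Big\{K^{\frac32},\max_{j\in\JJ_K}\eta_j^{-\frac12}\Big\},
\end{equation}
respectively.

In this work, we remove the second term in \eqref{LR} altogether. Our main result,
Theorem~\ref{Main}, is an exact sampler for the iterated integrals given the increments. It
needs $\Oo(K^2)$ random numbers on average, the same order as Wiktorsson's method with $D=1$,
and no exact method can do with fewer than $K(K-1)/2$, see Theorem~\ref{Lower}. To our
knowledge, no exact sampler with finite expected cost was available for any $K\ge3$.
Theorem~\ref{QError} states the consequence for \eqref{DoubleInt}.

We proceed in two stages. Algorithm~1 treats the increment zero, for which the whole Fourier
series is obtained from the logarithm of a single random matrix. This rests on a triangular
matrix model of Cheliotis \cite{Chel}. Algorithm~2 treats arbitrary increments. It represents
their effect by Gaussian quadrature and cancels the quadrature error by a correction step that
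is rarely executed. In this step, a proposal is accepted or rejected by means of a bounded
unbiased estimator, a familiar device in the exact simulation of diffusions \cite{BR,BJL}.

\section{Exact Simulation of Iterated Stochastic Integrals}\label{Sec:Sim}
Let $H$ and $U$ be separable real Hilbert spaces. Let $Q\in L(U)$ be nonnegative, symmetric,
and of trace class, with positive eigenvalues $\eta_j$ and orthonormal eigenvectors
$\tilde e_j$, $j\in\JJ$. Let $(W_t)_{t\ge0}$ be a $Q$-Wiener process. Throughout, we assume
$\Phi\in L(U,H)$ and $\Psi\in L(H,L(U,H))$. For the projection error only, we also use the
assumptions of \cite{LR}, written here in coordinates: for some $\alpha>0$ and $C>0$,
\begin{itemize}
  \item[(A1)] $\sum_{i\in\JJ}\eta_i^{1-2\alpha}\|\Phi\tilde e_i\|_H^2<\infty$,
  \item[(A2)] $\sum_{j\in\JJ}\eta_j^{1-2\alpha}\|\Psi(y,\tilde e_j)\|_H^2\le C\|y\|_H^2$ for all $y\in H$.
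\end{itemize}

We measure cost in a real number model. A \emph{random number} is a uniform or standard normal
variable. Drawing one, an arithmetic operation, a comparison, and an evaluation of
$\sqrt{\cdot}$, $\exp$, or $\log$ each count as one operation. The diagonalization of a
Hermitian $k\times k$ matrix, with a fixed semialgebraic choice of eigenvectors, is regarded as
exact and counts as $k^3$ operations. All gamma variables below have scale one and integer
shape and are generated as sums of exponential variables. A complex random vector or matrix is
called \emph{standard} if its entries are independent with density $\pi^{-1}e^{-|z|^2}$. Haar
unitary matrices are obtained from standard ones by the Gram--Schmidt procedure.

Let $K\ge2$, $\JJ_K=\{1,\ldots,K\}$, and $Q_K=\diag(\eta_1,\ldots,\eta_K)$. For $h>0$, put
\begin{equation*}
  v_j=\frac{\langle W_{t+h}-W_t,\tilde e_j\rangle_U}{\sqrt{\eta_jh}},\qquad
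  I^Q_{(i,j)}(h)=\int_t^{t+h}\int_t^s\langle\mathrm{d}W_r,\tilde e_i\rangle_U\,
  \langle\mathrm{d}W_s,\tilde e_j\rangle_U .
\end{equation*}
We write $v=(v_j)_{j\le K}$ and $I^Q(h)=(I^Q_{(i,j)}(h))_{i,j\le K}$. The Fourier expansion
of \cite{KPW} takes the form
\begin{equation}\label{Series}
  I^Q(h)=h\,Q_K^{1/2}\Big(\frac{vv^T-I_K}{2}+\frac A\pi\Big)Q_K^{1/2},\qquad
  A=\sum_{r=1}^\infty\frac1r\im\big[(\xi_r+v)(\xi_r+v)^*\big].
\end{equation}
Here, $\im$ acts entrywise, the series converges in $L^2$, and the vectors $\xi_r\in\mathbb C^K$
are standard, independent, and independent of $v$. In the notation of \cite[Section 2.1]{LR},
$\xi_r=-(Z_r+\ii U_r)/\sqrt2$. Thus, our task is to sample $A$ for a fixed $v\in\mathbb R^K$.

We obtain $A$ as the imaginary part of a random Hermitian matrix. Let $\so$ denote the real
skew-symmetric $K\times K$ matrices. For a random Hermitian matrix $M$, define
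\begin{equation*}
  \widehat M(\Theta)=\E\big[e^{-\tr\Theta M}\big]=\E\big[e^{-\ii\tr(\Theta\im M)}\big],
  \qquad\Theta\in\so .
\end{equation*}
This is the characteristic function of $\im M$. We often use that $\tr\Theta=0$ and
$v^T\Theta v=0$, and we identify a scalar $s$ with $sI_K$. For $s>0$, $c\ge0$, and a standard
vector $\xi$, let
\begin{equation*}
  X(s,c)=s^{-1}(\xi+\sqrt c\,v)(\xi+\sqrt c\,v)^*,\qquad X_\infty(c)=\sqrt c\,(v\xi^*+\xi v^T).
\end{equation*}
Gaussian integration gives
\begin{equation}\label{Atoms}
  \widehat{X(s,c)}=d_s\,e^{cq_s},\qquad \widehat{X_\infty(c)}=e^{c\,v^T\Theta^2v},
\end{equation}
where
\begin{equation}\label{dq}
  d_s(\Theta)=\det(1+\Theta/s)^{-1},\qquad
  q_s(\Theta)=-v^T\Theta(s+\Theta)^{-1}v=s^{-1}v^T\Theta^2(s+\Theta)^{-1}v .
\end{equation}
For fixed $\Theta$, both $d_r-1$ and $q_r$ are $\Oo(r^{-2})$. By \eqref{Series}, the matrix
$\im M$ has the law of $A$ if and only if
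\begin{equation}\label{Target}
  \widehat M=\chi:=\prod_{r=1}^\infty d_r\,e^{q_r}.
\end{equation}

\subsection{Algorithm~1}
We start with $v=0$, that is, with the L\'evy areas of a Brownian bridge. For positive
integers $b_1,\ldots,b_K$, let $L$ be a lower triangular matrix with independent entries that
are standard below the diagonal, and with $L_{ii}>0$ and $L_{ii}^2\sim\operatorname{Gamma}(b_i)$.
With an independent Haar unitary matrix $\UU$, put
\begin{equation*}
  R(b_1,\ldots,b_K)=\UU LL^*\UU^*,\qquad T_n=-\log R(n+1,\ldots,n+1),\quad n\in\mathbb N_0 .
\end{equation*}
Algorithm~1 consists of two steps:
\begin{sffamily}
\begin{enumerate}
  \item Simulate $R(1,\ldots,1)$ and compute $T_0$ by diagonalization.
  \item Insert $A=\im T_0$ and $v=0$ into the first formula of \eqref{Series}.
\end{enumerate}
\end{sffamily}

\begin{thm}[Exactness of Algorithm~1]\label{Algo1}
For all $n\in\mathbb N_0$, it holds $\widehat{T_n}=\prod_{r>n}d_r$. In particular, Algorithm~1
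samples $I^Q(h)$ given $v=0$ exactly, with $3K^2$ random numbers and $\Oo(K^3)$ operations.
\end{thm}
\begin{proof}
See Section~\ref{Sec:P1}.
\end{proof}

The law of $T_n$ is known in random matrix theory as the P\'olya ensemble with Gumbel weight
\cite{FKK}. Here, it provides the complete tail of the series \eqref{Series} for $v=0$.

\subsection{Algorithm~2}
For $v\ne0$, we also have to produce the factors $e^{q_r}$ in \eqref{Target}. For
$J\in\mathbb N$, set
\begin{equation*}
  a=2K+3,\quad N=a+K,\quad m=2J^2,\quad D=N+2K+m,\quad \Lambda=2^{11}D^{12}(1+|v|^2).
\end{equation*}
We take the least $J$ with $2^J\ge3\Lambda D$, so that $J=\Oo(\log(K+|v|))$. For
$l\in\mathbb N$, let
\begin{equation*}
  n_l=2^lD,\qquad \BB_l=\{n_l+1,\ldots,2n_l\},\qquad
  \delta_l=\begin{cases}\Lambda\,4^{-J},& l\le J,\\ \Lambda\,n_l^{-2},& l>J.\end{cases}
\end{equation*}
The choice of $J$ ensures that
\begin{equation}\label{Budget}
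  \sum_{l=1}^\infty\delta_ln_l\le\Lambda\,2^{-J}(2D+D^{-1})\le1 .
\end{equation}

First, we replace $\sum_{r\in\BB_l}q_r$ by a cheaper expression. For $l\le J$, let
$r_{l,j}\in[n_l,2n_l]$ and $\omega_{l,j}>0$, $1\le j\le2J$, be the nodes and weights of the
Gaussian quadrature rule for the counting measure on $\BB_l$. This rule is exact for
polynomials of degree less than $4J$. Its nodes are the eigenvalues of the symmetric tridiagonal
$2J\times2J$ matrix with diagonal entries $(3n_l+1)/2$ and off-diagonal entries
$\frac k2\sqrt{(n_l^2-k^2)/(4k^2-1)}$, $1\le k<2J$. Its weights are $n_l$ times the squared
first components of the normalized eigenvectors \cite{Gau}. There are $m$ nodes in total. Define
\begin{equation}\label{Surrogate}
  \sigma_l=\begin{cases}\sum_{j}\omega_{l,j}\,q_{r_{l,j}},& l\le J,\\[2pt]
  v^T\Theta^2v/(2n_l),& l>J,\end{cases}
  \qquad\qquad \varepsilon_l=\sum_{r\in\BB_l}q_r-\sigma_l .
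\end{equation}

By \eqref{Atoms}, we can produce $e^{\sigma_l}$, but each node brings along an unwanted factor
$d_{r_{l,j}}$. We use the first $D$ terms of the series to cancel these factors and to set
aside a Wishart matrix for the correction step. This requires two auxiliary matrices.
\begin{itemize}
  \item Let $B$ be the $K\times D$ matrix with columns $(r^{-1}-D^{-1})^{1/2}\xi_r+r^{-1/2}v$,
  $1\le r\le D$. With an independent standard $K\times K$ matrix $G$, put
  \[M_0=\big((BB^*)^{1/2}+D^{-1/2}G\big)\big((BB^*)^{1/2}+D^{-1/2}G\big)^*.\]
  \item Draw a $K\times m$ matrix of independent $\{0,1\}$-valued entries with one column for
  each node. The entries in the column of $r_{l,j}$ equal $1$ with probability $1-D/r_{l,j}$. Let
  $\kappa=(\kappa_1,\ldots,\kappa_K)$ be the shape of this matrix under the dual
  Robinson--Schensted--Knuth (RSK) algorithm \cite[Section 7.14]{Sta}. Put
  \[M_1=D^{-1}R(\kappa_1+K,\kappa_2+K-1,\ldots,\kappa_K+1).\]
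\end{itemize}

\begin{lma}[Decomposition of the Leading Terms]\label{Head}
It holds
\begin{equation*}
  d_D^{D-K}\,\widehat{M_0}=\prod_{r\le D}d_re^{q_r},\qquad
  \widehat{M_1}\prod_{l\le J}\prod_{j\le2J}d_{r_{l,j}}=d_D^{K+m}.
\end{equation*}
\end{lma}
\begin{proof}
See Section~\ref{Sec:P2}.
\end{proof}

Next, we move from the expressions $\sigma_l$ to the true sums, one block after the other. For
real $\tau\ge1$, let $c_l=c_l(\tau)=\min\{1,\max\{0,\tau-l\}\}$. With independent summands, define
\begin{equation}\label{Mtau}
\begin{split}
  M(\tau)&=M_0+M_1+\sum_{r=D+1}^{2D}X(r,1)+\sum_{l\le\lfloor\tau\rfloor}\sum_{r\in\BB_l}X(r,c_l)
  +T_{2n_{\lfloor\tau\rfloor}}\\
  &\quad+\sum_{l\le J}\sum_{j\le2J}X\big(r_{l,j},(1-c_l)\omega_{l,j}\big)
  +X_\infty\Big(\sum_{l>J}\frac{1-c_l}{2n_l}\Big).
\end{split}
\end{equation}
Since $D-K=N+K+m$, Theorem~\ref{Algo1}, Lemma~\ref{Head}, and \eqref{Atoms} yield
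\begin{equation}\label{ChiTau}
  \chi_\tau:=d_D^N\,\widehat{M(\tau)}
  =\Big(\prod_{r=1}^\infty d_r\Big)\exp\Big(\sum_{r\le2D}q_r
  +\sum_{l=1}^\infty\big(\sigma_l+c_l(\tau)\,\varepsilon_l\big)\Big).
\end{equation}

For a positive definite matrix $Z$, let $\WW(Z)$ be the complex Wishart law with density
proportional to $(\det S)^ae^{-\tr ZS}$ on the positive definite Hermitian matrices. If $G$ is
a standard $K\times N$ matrix, then $GG^*/D$ has law $\WW(D)$ and transform $d_D^N$. This
accounts for the first factor in \eqref{ChiTau}. The correction step modifies this Wishart
matrix so that its transform becomes $d_D^N(1+\varepsilon_l/\delta_l)$.

To describe it, put for $x\ge0$
\begin{align*}
  P_l(z)&=D-z, & f_l(x)&=\sum_{r\in\BB_l}e^{-(r-D)x}-\sum_j\omega_{l,j}e^{-(r_{l,j}-D)x}, && l\le J,\\
  P_l(z)&=-(z-D)^2(z-D+1), & f_l(x)&=\sum_{r\in\BB_l}\frac{e^{-(r-D)x}}{r(r-1)}, && l>J.
\end{align*}
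Then, it holds
\begin{equation}\label{EpsRep}
  \varepsilon_l(\Theta)=\int_0^\infty f_l(x)\,v^TP_l(D+\Theta)\,e^{-x(D+\Theta)}v\dd x .
\end{equation}
Indeed, $\int_0^\infty e^{-(s-D)x}e^{-x(D+\Theta)}\dd x=(s+\Theta)^{-1}$, which gives the case
$l\le J$ by the first expression for $q_s$ in \eqref{dq}. For $l>J$, use the second one
together with
\begin{equation*}
  \sum_{r\in\BB_l}\frac1{r(r-1)}=\frac1{2n_l},\qquad
  \frac{\theta^2}{r(r+\theta)}-\frac{\theta^2}{r(r-1)}=-\frac{\theta^2(\theta+1)}{r(r-1)(r+\theta)} .
\end{equation*}

In view of \eqref{EpsRep}, we need an unbiased estimator of $e^{-xZ}$ from one observation
$S\sim\WW(Z)$. Let $S$ have distinct eigenvalues $s_1,\ldots,s_K>0$ and orthonormal
eigenvectors $u_1,\ldots,u_K$, and let $\lambda(S)=\min_is_i$. For $x\ge0$, define
\begin{gather}
  \varphi_x(S)=\sum_{j=1}^K\Big(1-\frac x{s_j}\Big)_+^a\prod_{k\ne j}\Big(1-\frac x{s_j-s_k}\Big),
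  \qquad g_i(x)=s_i\frac{\partial\varphi_x}{\partial s_i},\label{Phi}\\
  \Upsilon_x(S)=\sum_{i=1}^K\Big(1-\int_0^x\frac{g_i(y)}y\dd y\Big)u_iu_i^* .\label{Ups}
\end{gather}
The function $x\mapsto\Upsilon_x(S)$ is piecewise polynomial. The correction step at level
$l$ is the following subroutine:
\begin{sffamily}
\begin{enumerate}
  \item[(a)] Simulate $S\sim\WW(D)$ and set $S_0=S-\lambda(S)$.
  \item[(b)] Let $\nu(\gamma)$ be the probability density on $(0,\infty)$ proportional to
  $\det(S_0+\gamma)^ae^{-KD\gamma}$, and let $b=\int_0^\infty(1+\gamma^{-3})\nu(\gamma)\dd\gamma$.
  Draw $\gamma$ from the density $(1+\gamma^{-3})\nu(\gamma)/b$. Independently, draw $x$ from the
  exponential law with rate $n_l/8$.
  \item[(c)] Compute
  \begin{equation*}
    Y=\frac{8e^{n_lx/8}}{n_l}\,f_l(x)\,\frac{b}{1+\gamma^{-3}}\;
    v^T\big[P_l(-\partial_x)\Upsilon_x(S_0+\gamma)\big]v .
  \end{equation*}
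  With probability $\frac12(1+Y/\delta_l)$, return $S^{(l)}=S$. Otherwise, go back to (a).
\end{enumerate}
\end{sffamily}

\begin{thm}[Correction Step]\label{Corr}
For every $l\in\mathbb N$, it holds $|Y|\le\delta_l$ almost surely, each pass returns with
probability $\frac12$, and
\begin{equation*}
  \widehat{S^{(l)}}=d_D^N\,(1+\varepsilon_l/\delta_l).
\end{equation*}
One pass needs $\Oo(K^2)$ random numbers and $\Oo(K^4+n_l)$ operations.
\end{thm}
\begin{proof}
See Section~\ref{Sec:P3}.
\end{proof}

The function $\Delta(\tau)=\int_\tau^\infty\delta_{\lfloor u\rfloor}\dd u$ is continuous on
$[1,\infty)$ and decreases strictly to zero. For a prescribed normalized increment $v$, or one
drawn from $N(0_K,I_K)$, Algorithm~2 reads as follows:
\begin{sffamily}
\begin{enumerate}
  \item Compute $J$ and the quadrature rules. Draw an exponential variable $\zeta$ with rate one.
  \item If $\zeta\ge\Delta(1)$, set $\tau=1$ and simulate $S\sim\WW(D)$. Otherwise, solve
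  $\Delta(\tau)=\zeta$ and simulate $S=S^{(\lfloor\tau\rfloor)}$ by the correction step.
  \item Given $\tau$, simulate $M(\tau)$ by \eqref{Mtau}, independently of $S$.
  \item Return
  \begin{equation*}
    \check I^Q(h)=h\,Q_K^{1/2}\Big(\frac{vv^T-I_K}{2}+\frac1\pi\im\big[S+M(\tau)\big]\Big)Q_K^{1/2}.
  \end{equation*}
\end{enumerate}
\end{sffamily}

\begin{thm}[Exactness and Cost of Algorithm~2]\label{Main}
Let $K\ge2$, $h>0$, $v\in\mathbb R^K$, and $K_v=K+\log^2(1+|v|)$. Algorithm~2 terminates
almost surely, and $\check I^Q(h)$ has exactly the conditional law of $I^Q(h)$ given $v$. In
expectation, the algorithm uses at most $CKK_v$ random numbers and $CKK_v^2$ operations, where
$C$ is an absolute constant. For $v\sim N(0_K,I_K)$, these expectations are $\Oo(K^2)$ and
$\Oo(K^3)$, respectively.
\end{thm}
\begin{proof}
See Section~\ref{Sec:P4}.
\end{proof}

The order $K^2$ cannot be improved.

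\begin{thm}[Optimality]\label{Lower}
Let $K\ge2$ and $v\in\mathbb R^K$. In the model above, every algorithm that samples $I^Q(h)$
given $v$ exactly draws at least $K(K-1)/2$ random numbers almost surely.
\end{thm}
\begin{proof}
See Section~\ref{Sec:P5}.
\end{proof}

We return to the integral \eqref{DoubleInt}. As for Wiktorsson's method, the error of a
simulation is measured after realizing the output and the driving process on one probability
space, see \cite[Section 2.4]{KR}.

\begin{thm}[Convergence for Algorithm~2]\label{QError}
Let $Q$ be any nonnegative, symmetric trace class operator. Algorithm~2 and a $Q$-Wiener
process with normalized increment $v$ can be realized on one probability space such that
$\check I^Q(h)=I^Q(h)$ almost surely. Then, it holds
\begin{equation*}
  \mathcal E^2:=\E\bigg[\Big\|\mathcal I-\sum_{i,j\in\JJ_K}\check I^Q_{(i,j)}(h)\,
  \Psi(\Phi\tilde e_i,\tilde e_j)\Big\|_H^2\bigg]
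  =\frac{h^2}2\sum_{(i,j)\in\JJ^2\setminus\JJ_K^2}\eta_i\eta_j\|\Psi(\Phi\tilde e_i,\tilde e_j)\|_H^2 .
\end{equation*}
Under (A1) and (A2), there is a constant $C_Q$, independent of $h$ and $K$, with
\begin{equation*}
  \mathcal E\le C_Q\,h\Big(\sup_{j\in\JJ\setminus\JJ_K}\eta_j\Big)^\alpha .
\end{equation*}
\end{thm}
\begin{proof}
See Section~\ref{Sec:P5}.
\end{proof}

\begin{cor}\label{Schemes}
Consider a scheme on a fixed time grid that depends on the noise only through the increments
and two-times iterated integrals of $K$ components. If these are generated by independent runs
of Algorithm~2 with $v\sim N(0_K,I_K)$, every error estimate for the scheme with the true
integrals remains valid.
\end{cor}
\begin{proof}
By Theorem~\ref{Main} and the independence of the time steps, the simulated and the true
inputs of the scheme have the same joint law. Couple them as in Theorem~\ref{QError}.
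\end{proof}

In particular, for an SODE with non-commutative noise and fixed $K$, the Milstein scheme reaches
an error $\varepsilon$ at expected cost $\Oo(\varepsilon^{-1})$ instead of
$\Oo(\varepsilon^{-3/2})$.

\begin{remark}
Theorem~\ref{Main} is a statement about complexity. The constant $\Lambda$ comes from crude
estimates and forces $J>200$, so we do not claim that Algorithm~2, as stated, is competitive at
moderate accuracy. Algorithm~1 has no such overhead. Moreover, optimality is claimed for the
number of random numbers only, not for the number of operations.
\end{remark}

\section{Proofs}\label{Sec:Proofs}
Let $\VV(y)=\prod_{i<j}(y_j-y_i)$. For Hermitian matrices $\Theta$ and $M$ with distinct
eigenvalues $\theta_j$ and $y_i$, the Harish-Chandra--Itzykson--Zuber formula states that
\begin{equation}\label{HCIZ}
  \E\big[e^{\tr\Theta\,\UU M\UU^*}\big]=c_K\frac{\det(e^{y_i\theta_j})_{i,j}}{\VV(\theta)\VV(y)},
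\end{equation}
where $\UU$ is Haar unitary and $c_K$ depends on $K$ only.

Several times, we compute an absolutely convergent expectation $\E[Fe^{-\tr\Theta M}]$ for
Hermitian $\Theta>-c$, where $c>0$. Such an expectation is holomorphic on the set of complex
matrices $\Theta$ whose Hermitian part exceeds $-c$, and so are the formulas we obtain. By the
identity theorem, the formulas extend to this set, which contains $\so$. We refer to this
argument as \emph{continuation}.

\subsection{Exactness of Algorithm~1}\label{Sec:P1}
\begin{proof}[Proof of Theorem~\ref{Algo1}]
By \cite[Theorem 4]{Chel} with $\theta=0$ and $b=n+1$, the eigenvalues of
$R(n+1,\ldots,n+1)$ have a density on $(0,\infty)^K$ proportional to
\begin{equation*}
  \VV(y)\,\VV(\log y)\prod_{i=1}^Ky_i^ne^{-y_i}.
\end{equation*}
In \cite{Chel}, the diagonal of $L$ carries independent uniform phases. They can be absorbed
into the columns without changing $LL^*$.

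Let $\Theta>-(n+1)$ be Hermitian with distinct eigenvalues. The factor $\VV(\log y)$ cancels
against \eqref{HCIZ}. With constants $c,c'$ that do not depend on $\Theta$, Andr\'eief's
identity gives
\begin{align*}
  \E\big[e^{-\tr\Theta T_n}\big]
  &=\frac{c}{\VV(\theta)}\int_{(0,\infty)^K}\det\big(y_i^{\theta_j}\big)_{i,j}
  \det\big(y_i^{k-1}\big)_{i,k}\prod_iy_i^ne^{-y_i}\dd y\\
  &=\frac{c'}{\VV(\theta)}\det\big(\Gamma(n+k+\theta_j)\big)_{j,k=1}^K
  =c'\prod_{j=1}^K\Gamma(n+1+\theta_j).
\end{align*}
The last step holds because $\Gamma(n+k+\theta)/\Gamma(n+1+\theta)$ is a monic polynomial of
degree $k-1$. The left-hand side is convex in $\Theta$. Hence, it is finite and continuous on
the whole set $\Theta>-(n+1)$, and $\Theta=0$ shows that $c'=\Gamma(n+1)^{-K}$. By the
Weierstrass product for $\Gamma$, there is a constant $c''$ with
\begin{equation*}
  \E\big[e^{-\tr\Theta T_n}\big]=e^{c''\tr\Theta}\prod_{r>n}e^{\tr\Theta/r}\det(1+\Theta/r)^{-1}.
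\end{equation*}
The claim follows by continuation, as $\tr\Theta=0$ on $\so$. Finally, for $n=0$, the matrices
$L$ and $\UU$ need $K^2$ and $2K^2$ random numbers.
\end{proof}

\subsection{Decomposition of the Leading Terms}\label{Sec:P2}
\begin{proof}[Proof of Lemma~\ref{Head}]
The first identity is an instance of the classical splitting of a noncentral Wishart matrix.
Let $G'$ be a standard $K\times D$ matrix independent of $B$. The columns of $B+D^{-1/2}G'$ are
independent and distributed as $r^{-1/2}(\xi_r+v)$. Therefore,
$M=(B+D^{-1/2}G')(B+D^{-1/2}G')^*$ has the transform $\prod_{r\le D}d_re^{q_r}$.

Choose a unitary $D\times D$ matrix $O$, depending on $B$ only, with $BO=((BB^*)^{1/2},0)$. The
matrix $G'O$ is again standard and independent of $B$. Writing $G'O=(G,G'')$, we get
$M=M_0+G''(G'')^*/D$. The two terms are independent, and the second one has the transform
$d_D^{D-K}$.

For the second identity, enumerate the nodes as $r_1,\ldots,r_m$ and put $p_j=1-D/r_j\in(0,1)$.
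Let $\schur_\kappa$ denote the Schur polynomial, applied to a matrix through its eigenvalues,
and let $\kappa'$ be the conjugate partition. By \cite[Theorem 7.14.2]{Sta}, the generating
function of the $\{0,1\}$-matrices of shape $\kappa$ is $\schur_\kappa(x)\schur_{\kappa'}(y)$,
where the exponents of $x_1,\ldots,x_K$ and $y_1,\ldots,y_m$ are the row and column sums. Take
$y_j=p_j/(1-p_j)$. It follows that, given $\kappa$, the row sums of our random matrix have the
probability generating function $\schur_\kappa(x)/\schur_\kappa(I_K)$. Averaging over $\kappa$ gives
\begin{equation}\label{DualCauchy}
  \E\bigg[\frac{\schur_\kappa(x)}{\schur_\kappa(I_K)}\bigg]=\prod_{i=1}^K\prod_{j=1}^m(1-p_j+p_jx_i).
\end{equation}

For a positive definite $S$ with Cholesky factorization $S=LL^*$, let
$\pi_\kappa(S)=\prod_iL_{ii}^{2\kappa_i}$. We use two standard facts, see
\cite[Chapter XI]{FK}. For Haar unitary $\UU$ and positive definite $Z$, it holds
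\begin{equation}\label{Zonal}
  \E\big[\pi_\kappa(\UU^*S\,\UU)\big]=\frac{\schur_\kappa(S)}{\schur_\kappa(I_K)},\qquad
  \int_{S>0}e^{-\tr ZS}\schur_\kappa(S)\dd S=c_{K,\kappa}(\det Z)^{-K}\schur_\kappa(Z^{-1}).
\end{equation}
By the Bartlett decomposition, $LL^*$ has a density proportional to $e^{-\tr S}$ if the shapes
are $b_i=K-i+1$. Raising $b_i$ by $\kappa_i$ multiplies this density by a multiple of
$\pi_\kappa$. Hence, given $\kappa$, the density of $DM_1$ is proportional to
$\schur_\kappa(S)e^{-\tr S}$. Let $\Theta>-D$ be Hermitian and $\Xi=(1+\Theta/D)^{-1}$. By
\eqref{Zonal} and \eqref{DualCauchy},
\begin{equation*}
  \E\big[e^{-\tr\Theta M_1}\big]=(\det\Xi)^K\,\E\bigg[\frac{\schur_\kappa(\Xi)}{\schur_\kappa(I_K)}\bigg]
  =(\det\Xi)^K\prod_{j=1}^m\det(1-p_j+p_j\Xi).
\end{equation*}
Since $1-p_j+p_j\Xi=\Xi\,(1+\Theta/r_j)$, this equals $d_D^{K+m}\prod_jd_{r_j}^{-1}$.
Continuation completes the proof.
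\end{proof}

\subsection{Correction Step}\label{Sec:P3}
The single terms in \eqref{Phi} are unbounded as eigenvalues approach each other. The key
point is that $\Upsilon_x$ nevertheless obeys a bound that is polynomial in $K$.

\begin{lma}\label{Bound}
Let $S$ be positive definite with distinct eigenvalues. Then $x\mapsto\Upsilon_x(S)$ is three
times continuously differentiable. For all $x\ge0$, it holds $|g_i(x)|\le6$ and, in the
operator norm,
\begin{equation*}
  \|\partial_x^k\Upsilon_x(S)\|\le48N^6(1+x)\big(1+\lambda(S)^{-3}\big),\qquad 0\le k\le3 .
\end{equation*}
\end{lma}
\begin{proof}
We can write $g_i(x)=\sum_{j:\,s_j>x}g_{ij}(x)$ with
\begin{equation}\label{gij}
  g_{ij}(x)=s_i\frac{\partial}{\partial s_i}\bigg[\Big(1-\frac x{s_j}\Big)^a
  \prod_{k\ne j}\Big(1-\frac x{s_j-s_k}\Big)\bigg].
\end{equation}
This is a polynomial in $x$ of degree less than $N$. It vanishes at $0$, and it vanishes at $s_j$
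to order at least $a-1\ge6$. Thus, $g_i$ is of class $C^3$, it holds $g_i(0)=0$, and $g_i$ is a
polynomial on $[0,\lambda]$, where $\lambda=\lambda(S)$.

Let $x>0$ be different from all $s_j$. For $s_j>x$, the $j$th term of $\varphi_x$ is $-1/x$
times the residue at $z=s_j$ of $(1-x/z)^a\prod_p(1-x/(z-s_p))$. We write the sum of these
residues as a contour integral and differentiate with respect to $s_i$. This gives
\begin{equation*}
  g_i(x)=\sum_{j:\,s_j>x}\operatorname*{Res}_{z=s_j}F(x,z),\qquad
  F(x,z)=\frac{s_i}{(z-s_i)^2}\Big(1-\frac xz\Big)^a\prod_{p\ne i}\Big(1-\frac x{z-s_p}\Big).
\end{equation*}
Likewise, $g_i^{(k)}(x)$ is the sum of the residues of $\partial_x^kF$ at these points. The
sector $|\arg(z-x)|\le\pi/4$ contains these poles and no others, and
$\partial_x^kF=\Oo(|z|^{-2})$ at infinity. Hence,
\begin{equation}\label{Rays}
  |g_i^{(k)}(x)|\le\frac1{2\pi}\sum_{\pm}\int_0^\infty
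  \big|(\partial_x^kF)(x,x+\rho e^{\pm\ii\pi/4})\big|\dd\rho .
\end{equation}

Let $z=x+\rho e^{\pm\ii\pi/4}$ and $u=\rho/(\rho+x/\sqrt2)\in(0,1)$. Then
$|z|\ge\max\{x,\rho+x/\sqrt2\}$ and $|z-s_p|\ge\rho/\sqrt2$. As $1+\sqrt2x/\rho\le u^{-2}$, we get
\begin{equation*}
  \Big|1-\frac xz\Big|\le u,\qquad \frac1{|z|}\le\frac1x,\qquad
  \Big|1-\frac x{z-s_p}\Big|\le u^{-2},\qquad \frac1{|z-s_p|}\le\frac{u^{-2}}x .
\end{equation*}
The function $F$ contains $N-1$ factors that are affine in $x$. The product rule produces at
most $N^k$ terms. For $k\le3$, it follows that
\begin{equation*}
  |\partial_x^kF|\le\Big(\frac Nx\Big)^k\frac{s_i}{|z-s_i|^2}\,u^{a-3-2(K-1)}
  =\Big(\frac Nx\Big)^k\frac{s_iu^2}{|z-s_i|^2}.
\end{equation*}
With $d=|x-s_i|$, we have $s_i\le d+x$ and
$|z-s_i|^2\ge d^2-\sqrt2\,d\rho+\rho^2\ge(d+\rho)^2/7$. Therefore,
\begin{equation*}
  \int_0^\infty\frac{s_iu^2}{|z-s_i|^2}\dd\rho
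  \le7\int_0^\infty\Big(\frac d{(d+\rho)^2}+\frac x{(\rho+x/\sqrt2)^2}\Big)\dd\rho
  =7(1+\sqrt2)<6\pi .
\end{equation*}
By \eqref{Rays} and continuity, $|g_i^{(k)}(x)|\le6(N/x)^k$ for all $x>0$ and $k\le3$. In
particular, $|g_i|\le6$.

On $[0,\lambda]$, we use Markov's inequality instead: a polynomial $g$ of degree at most $N$
satisfies $\max|g'|\le2N^2\lambda^{-1}\max|g|$ on this interval. Both estimates together give
\begin{equation*}
  \sup_{x\ge0}|g_i^{(k)}(x)|\le6(2N^2/\lambda)^k,\qquad 0\le k\le3 .
\end{equation*}
Since $g_i(y)/y=\int_0^1g_i'(ty)\dd t$, the function $\Upsilon_x$ is of class $C^3$ in $x$, with
$\|\partial_x^k\Upsilon_x\|\le6(2N^2/\lambda)^k$ for $1\le k\le3$ and
$\|\Upsilon_x\|\le1+12N^2x/\lambda$. This implies the assertion.
\end{proof}

\begin{lma}\label{Unbiased}
Let $S\sim\WW(D)$ and let $P$ be a polynomial of degree at most three. For all $x\ge0$ and
$\Theta\in\so$, it holds
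\begin{equation*}
  \E\big[e^{-\tr\Theta S}\,P(-\partial_x)\Upsilon_x(S)\big]=d_D(\Theta)^N\,P(D+\Theta)\,e^{-x(D+\Theta)} .
\end{equation*}
\end{lma}
\begin{proof}
We write $\E_Z$ for the expectation under $S\sim\WW(Z)$. Let $x>0$, and assume first that $Z$
has distinct eigenvalues $z_k$. By \eqref{HCIZ}, the unordered eigenvalues of $S$ have a
density on $\mathbb R^K$ proportional to
\begin{equation*}
  w(s)\det(e^{-s_iz_k})_{i,k},\qquad w(s)=\VV(s)\prod_i(s_i)_+^a .
\end{equation*}
Multiplication by the $j$th term of \eqref{Phi} turns $w(s)$ into $w(s-x\mathbf e_j)$, where
$\mathbf e_j$ is the $j$th unit vector. The substitution $s\to s+x\mathbf e_j$ restores $w(s)$
and multiplies the entry $(j,k)$ of the determinant by $e^{-xz_k}$. By the Leibniz formula, the
sum over $j$ of these determinants equals $\sum_ke^{-xz_k}$ times the original one. Hence,
\begin{equation}\label{Trace}
  \E_Z[\varphi_x(S)]=\tr e^{-xZ}.
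\end{equation}

To obtain a matrix identity, we differentiate \eqref{Trace}. For a Hermitian matrix $B$, the matrix
$S_t=e^{tB/2}Se^{tB/2}$ has the law $\WW(Z_t)$ with $Z_t=e^{-tB/2}Ze^{-tB/2}$. Almost surely, the
discriminant of $S_t$ is a nonzero analytic function of $t$, so that $S_t$ has distinct
eigenvalues for all but finitely many $t\in[-1,1]$. At such $t$, the eigenvalues satisfy
$\frac{\mathrm d}{\mathrm dt}s_i=s_i\,u_i^*Bu_i$, and therefore
\begin{equation*}
  \frac{\mathrm d}{\mathrm dt}\varphi_x(S_t)=\tr\big(B\,G_x(S_t)\big),\qquad
  G_x(S):=\sum_ig_i(x)\,u_iu_i^* .
\end{equation*}
By Lemma~\ref{Bound}, this derivative is bounded by $6K\|B\|$. Moreover, $\varphi_x$ extends
continuously to multiple eigenvalues, because $-x\varphi_x$ is the divided difference at
$s_1,\ldots,s_K$ of the $C^{K}$ function $z\mapsto(1-x/z)_+^a\prod_p(z-x-s_p)$ on $(0,\infty)$.
So $t\mapsto\varphi_x(S_t)$ is Lipschitz continuous with a deterministic constant. We may thus
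differentiate $\E_Z[\varphi_x(S_t)]=\tr e^{-xZ_t}$ at $t=0$ under the expectation, which gives
$\tr(B\,\E_Z[G_x])=x\tr(BZe^{-xZ})$. As $B$ is arbitrary,
\begin{equation*}
  \E_Z[G_x(S)]=xZe^{-xZ}.
\end{equation*}
Since $G_x$ is bounded, this identity extends to all positive definite $Z$.

It holds $\E_Z[\lambda(S)^{-3}]<\infty$ because $a\ge3$. Hence, Lemma~\ref{Bound} justifies
integration and differentiation with respect to $x$ under the expectation. We get
\begin{equation*}
  \E_Z[\Upsilon_x]=I_K-\int_0^xZe^{-yZ}\dd y=e^{-xZ},\qquad
  \E_Z[P(-\partial_x)\Upsilon_x]=P(Z)e^{-xZ}.
\end{equation*}
For Hermitian $\Theta>-D$, the measure with density $e^{-\tr\Theta S}$ with respect to $\WW(D)$
equals $\det(1+\Theta/D)^{-N}\,\WW(D+\Theta)$. The claim follows by continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Corr}]
Let $n=n_l$ and note that $n\ge2D\ge8$. First, we show that
\begin{equation}\label{fBound}
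  |f_l(x)|\le\frac{2n\delta_l}{\Lambda}\,e^{-nx/4},\qquad x\ge0 .
\end{equation}
For $l>J$, this follows from $0\le f_l(x)\le e^{-nx/2}/(2n)$. For $l\le J$, we expand
$s\mapsto e^{-(s-D)x}$ around $s=3n/2$. The terms of degree less than $4J$ cancel in $f_l$. The
counting measure and the quadrature rule both have mass $n$ and are supported in $[n,2n]$. Thus,
\begin{equation*}
  |f_l(x)|\le2n\,e^{-(3n/2-D)x}\sum_{k\ge4J}\frac{(nx/2)^k}{k!}
  \le2n\,e^{-nx}\Big(\frac23\Big)^{4J}e^{3nx/4}\le2n\,4^{-J}e^{-nx/4}.
\end{equation*}

Next, $S_0$ is positive semi-definite and singular. So $\det(S_0+\gamma)^a$ is a polynomial in
$\gamma$ with nonnegative coefficients that is divisible by $\gamma^a$. Consequently, $\nu$ is a
mixture of gamma densities with rate $KD$ and shapes in $\{a+1,\ldots,aK+1\}$, and
\begin{equation*}
  b\le1+\frac{(KD)^3}{a(a-1)(a-2)}\le D^3 .
\end{equation*}
The absolute values of the coefficients of $P_l$ add up to at most $2D^3$. We combine these
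bounds with Lemma~\ref{Bound}, \eqref{fBound}, and $\lambda(S_0+\gamma)=\gamma$. Since $N\le D$
and $(1+x)e^{-nx/8}\le1$, we obtain
\begin{equation*}
  |Y|\le\frac{16\,\delta_l}{\Lambda}\cdot D^3\cdot2D^3\cdot48N^6|v|^2
  \le\frac{1536\,D^{12}|v|^2}{\Lambda}\,\delta_l\le\delta_l .
\end{equation*}
Moreover, $Y$ is real because $\Upsilon_x$ is Hermitian. Step (c) is therefore well defined.

The matrix $S_0$ and the traceless part of $S$ determine each other. Restricting the Wishart
density to the line $S_0+\mathbb RI_K$ shows that $\nu$ is the conditional density of
$\lambda(S)$ given $S_0$. For $\Theta\in\so$, we have $\tr\Theta S=\tr\Theta S_0$. The factors
$8e^{nx/8}/n$ and $b/(1+\gamma^{-3})$ in $Y$ turn the laws of $x$ and $\gamma$ into $\mathrm dx$
and $\nu(\gamma)\dd\gamma$. By Lemma~\ref{Unbiased} and \eqref{EpsRep},
\begin{align*}
  \E\big[Ye^{-\tr\Theta S}\big]
  &=\int_0^\infty f_l(x)\,\E\bigg[e^{-\tr\Theta S_0}\int_0^\infty
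  v^T\big[P_l(-\partial_x)\Upsilon_x(S_0+\gamma)\big]v\,\nu(\gamma)\dd\gamma\bigg]\dd x\\
  &=\int_0^\infty f_l(x)\,v^T\,\E\big[e^{-\tr\Theta S}P_l(-\partial_x)\Upsilon_x(S)\big]v\dd x
  =d_D^N\,\varepsilon_l .
\end{align*}
For $\Theta=0$, this says $\E[Y]=0$, so a pass returns with probability $\frac12$. The returned
matrix has the transform $\E[(1+Y/\delta_l)e^{-\tr\Theta S}]=d_D^N(1+\varepsilon_l/\delta_l)$.

It remains to count the cost of a pass. Step (a) needs $\Oo(K^2)$ random numbers and $\Oo(K^3)$
operations. In step (b), we multiply out the $aK$ linear factors of $\det(S_0+\gamma)^a$ with
$\Oo(K^4)$ operations. This yields $b$ and represents the law of $\gamma$ as an explicit
mixture of scaled gamma laws with integer shapes at most $aK+1$. Sampling it takes $\Oo(K^2)$
random numbers. In step (c), each of the $K^2$ polynomials \eqref{gij} is computed with
$\Oo(K^2)$ operations, by multiplying its linear factors one at a time and carrying along the
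derivative. Then $\Upsilon_x$ and its derivatives are explicit. Evaluating $f_l(x)$ takes
$\Oo(n)$ operations.
\end{proof}

\subsection{Exactness and Cost of Algorithm~2}\label{Sec:P4}
\begin{proof}[Proof of Theorem~\ref{Main}]
Termination follows from Theorem~\ref{Corr}. Fix $\Theta\in\so$. By \eqref{ChiTau} and
\eqref{Surrogate}, the function $\tau\mapsto\chi_\tau$ is continuous and satisfies
$\partial_\tau\chi_\tau=\varepsilon_l\chi_\tau$ on $(l,l+1)$. Since
$\sum_l(|\sigma_l|+|\varepsilon_l|)<\infty$, it tends to $\chi$ as $\tau\to\infty$.

The first case in step 2 has probability $e^{-\Delta(1)}$. In the second case, $\tau$ has the
sub-probability density $\delta_{\lfloor\tau\rfloor}e^{-\Delta(\tau)}$ on $(1,\infty)$. By
Theorem~\ref{Corr} and \eqref{ChiTau}, the transform of $S+M(\tau)$ is
\begin{equation*}
  e^{-\Delta(1)}\chi_1+\int_1^\infty e^{-\Delta(\tau)}
  \big(\delta_{\lfloor\tau\rfloor}+\varepsilon_{\lfloor\tau\rfloor}\big)\chi_\tau\dd\tau
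  =e^{-\Delta(1)}\chi_1+\int_1^\infty\partial_\tau\big(e^{-\Delta(\tau)}\chi_\tau\big)\dd\tau=\chi .
\end{equation*}
This is \eqref{Target}, which proves exactness.

For the cost, note that $J^2=\Oo(\log^2(K+|v|))=\Oo(K_v)$ and thus $D=\Oo(K_v)$. Step 1 needs
$\Oo(J^4)=\Oo(D^2)$ operations. Let $l=\lfloor\tau\rfloor$. The series in $\Delta$ and in the
last term of \eqref{Mtau} have geometric tails. Hence, $\tau$ and the argument of $X_\infty$
are found with $\Oo(J+l)$ operations. The terms of \eqref{Mtau} cost the following.
\begin{itemize}
  \item $M_0$ needs $\Oo(KD)$ random numbers and $\Oo(K^2D)$ operations.
  \item For $M_1$, the dual RSK algorithm performs at most $Km$ insertions. Each takes $\Oo(K+m)$
  operations, as its path moves weakly to the left within a $K\times m$ box. The gamma shapes
  are at most $K+m$. In total, $M_1$ needs $\Oo(KD)$ random numbers and $\Oo(KD^2)$ operations.
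  \item $T_{2n_l}$, $X_\infty$, and the at most $2n_l+m$ matrices $X(\cdot,\cdot)$ need
  $\Oo(Kn_l)$ random numbers and $\Oo(K^2n_l)$ operations.
\end{itemize}
Without correction, we have $l=1$ and $n_1=2D$. The algorithm then uses $\Oo(KD)$ random
numbers and $\Oo(KD^2)$ operations. A correction at level $l$ occurs with probability at most
$\delta_l$. By Theorem~\ref{Corr} and $K\le n_l$, it adds $\Oo(Kn_l)$ random numbers and
$\Oo(K^3n_l)$ operations in conditional expectation. By \eqref{Budget}, all corrections together
contribute $\Oo(K)$ random numbers and $\Oo(K^3)$ operations to the expectations. This proves
the bounds for fixed $v$. The last statement follows from $K_v\le K+|v|$ and $\E[|v|^2]=K$.
\end{proof}

\subsection{Optimality and Convergence}\label{Sec:P5}
\begin{proof}[Proof of Theorem~\ref{Lower}]
By \eqref{Target} and Lemma~\ref{Head}, the law of $A$ is the convolution of the law of $\im S$,
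$S\sim\WW(D)$, with another probability measure. It therefore has a Lebesgue density on $\so$,
a space of dimension $K(K-1)/2$.

The domain of each operation in our model is a countable union of sets on which the operation
is Lipschitz continuous, and this property is preserved under composition. An algorithm has
only countably many finite execution paths. Hence, the values of $A$ that it can produce from
fewer than $K(K-1)/2$ random numbers lie in a countable union of Lipschitz images of subsets of
spaces $\mathbb R^k$ with $k<K(K-1)/2$. This union is a Lebesgue null set in $\so$, so an exact
algorithm hits it with probability zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{QError}]
Let $v\sim N(0_K,I_K)$. By Theorem~\ref{Main}, the pairs $(v,\check I^Q(h))$ and $(v,I^Q(h))$
have the same law, and the second one is a measurable function of $W$. We extend the probability
space of the algorithm and draw $W$ from its regular conditional law given that this function
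takes the simulated value. Then $W$ is a $Q$-Wiener process with normalized increment $v$, and
$\check I^Q(h)=I^Q(h)$ almost surely.

Put $\psi_{ij}=\Psi(\Phi\tilde e_i,\tilde e_j)$. By It\^o's isometry, the variables
$I^Q_{(i,j)}(h)$, $i,j\in\JJ$, are orthogonal with second moments $\eta_i\eta_jh^2/2$, and
$\mathcal I=\sum_{i,j\in\JJ}I^Q_{(i,j)}(h)\psi_{ij}$ in $L^2$. This gives the formula for
$\mathcal E^2$.

Finally, let $\eta_*=\sup_{j\in\JJ\setminus\JJ_K}\eta_j$. For $(i,j)\notin\JJ_K^2$, it holds
$\eta_i\eta_j\le\eta_*\|Q\|$. By (A2),
\begin{equation*}
  \mathcal E^2\le\frac{h^2}2(\eta_*\|Q\|)^{2\alpha}\sum_{i,j\in\JJ}(\eta_i\eta_j)^{1-2\alpha}\|\psi_{ij}\|_H^2
  \le\frac{Ch^2}2(\eta_*\|Q\|)^{2\alpha}\sum_{i\in\JJ}\eta_i^{1-2\alpha}\|\Phi\tilde e_i\|_H^2 ,
\end{equation*}
and the last sum is finite by (A1). This is the projection term of \cite{LR}.
\end{proof}

\end{document}
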